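\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal planar codes always have almost enough room\\ for one more point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the smallest equilateral triangle containing $\binom{k+1}{2}+1$ points at mutual distance at least $1$ has side length $k-1+2^{-(1+o(1))\sqrt{2\log_2k}}$.
We also show that in every convex planar container, the enlargement needed for one more point tends to zero.
This disproves conjectures of Graham and Lubachevsky and of Lubachevsky, Graham and Stillinger.
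\end{abstract}

\section{Introduction}

An \textbf{optimal code} in a compact metric space is a subset of a given size whose minimum distance is as large as possible.
Few spaces come with infinitely many known optimal codes, and the equilateral triangle is the classical example.
Oler~\cite{Oler} proved that the hexagonal arrangement is optimal whenever its size is a triangular number $T(k):=\binom{k+1}{2}$.
Work of Melissen, Payan and Jo\'{o}s (see~\cite{Melissen,Payan,Joos}) settles the remaining sizes up to $15$.

Larger sizes have been explored by computer.
In 1995, Graham and Lubachevsky~\cite{GL} extracted several infinite families of putatively optimal codes from their experiments.
They also conjectured that the hexagonal codes are \textit{tight}: if the minimum distance is held at $1$, then one additional point forces the triangle to grow by an amount that is bounded away from zero.
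They expected infinitely many other families to be tight as well.
Lubachevsky, Graham and Stillinger~\cite{LGS} later proposed a two-parameter family of optimal codes that contains several of these patterns.
More recently, King, Mixon, Parshall and Wells~\cite{KMPW} used that family as a test case for their prediction that uniquely optimal codes of low complexity are symmetric.

In this paper, we show that the experiments are misleading.
There are no tight families at all, in the triangle or in any other convex container.
Furthermore, we determine the price of exceeding a triangular number, including the constant in the exponent.
The answer tends to zero more slowly than any power of $k$ and faster than any power of $\log k$, and it is attained by codes that buckle on about $\sqrt{2\log_2k}$ different scales.
The phenomenon recalls the discovery of Erd\H{o}s and Graham~\cite{EG} that slightly tilted unit squares pack a large square unexpectedly well.

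The next section reviews the conjectured codes and isolates the move that improves them.
Section~3 states our results.
We prove the upper bounds in Section~4 and the matching lower bound in Section~5, and Section~6 collects some open problems.

\section{A motivating example}

Call a planar set \textbf{separated} if its points have mutual distance at least $1$.
We identify $\mathbb{R}^2$ with $\mathbb{C}$ and put $\omega:=e^{i\pi/3}$ and $\Lambda:=\mathbb{Z}+\mathbb{Z}\omega$.
Then $T(k)$ points of $\Lambda$ fill a triangle of side $k-1$.

The codes proposed in~\cite{LGS} have size
\begin{equation}
\label{eq.lgs}
T((q+1)p-1)+(2p+1)T(q)=T(k)+q,
\qquad
k:=(q+1)p+q-1.
\end{equation}
(The cases $q=1$ and $q=2$ are described in~\cite{GL}.)
They consist of one large hexagonally packed triangle resting on a layer of $2p+1$ small ones, which point alternately up and down.
The downward triangles are slightly raised, which lets the layer contract horizontally.
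The drawback is that the layer no longer meshes with the row above it.
When $p$ is odd, the middle triangle points down, and by mirror symmetry, its top points lie directly below points of the large triangle.
These two rows must then be at distance at least $1$ instead of $\sqrt{3}/2$, and so the side length is at least
\begin{equation}
\label{eq.barrier}
k-1+\big(\tfrac{2}{\sqrt{3}}-1\big)=k-1+0.1547\ldots
\end{equation}

It is tempting to believe that such a loss is unavoidable.
An extra point pushes on some rows of the lattice, and each row should pass the push along until it reaches a wall.
However, alternating triangles can also be used to \textit{absorb} a push.
To see this, suppose we move each lattice point $\lambda$ to $\lambda+u(\lambda)$, where $|u(\lambda)|\leq1/3$.
Since $\sqrt{3}-2/3>1$, the result is separated as soon as lattice neighbors stay at distance at least $1$.
For neighbors $\lambda$ and $\lambda+e$, it suffices to have
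\begin{equation}
\label{eq.monotone}
\ip{u(\lambda+e)-u(\lambda)}{e}\geq0.
\end{equation}
The following arrangement violates \eqref{eq.monotone} to second order.
It is familiar from~\cite{GL,LGS} and from Moln\'{a}r's conjecture on packings in a strip; see~\cite{Furedi}.

\begin{proposition}
\label{prop.buckle}
Take $0<\theta\leq\sigma/2\leq1/8$, and let $B$ consist of $\ell\geq2$ consecutive horizontal rows of $\Lambda$.
There exists $u\colon B\to[0,\sigma]\times\{0,\theta\}$ such that $\{\lambda+u(\lambda):\lambda\in B\}$ is separated, $u=(\sigma,0)$ to the left of a window of length $O(\ell\sigma/\theta^2)$, and $u=0$ to the right of this window.
\end{proposition}

\begin{proof}
Write the points of $B$ as $x+r\omega$ with $0\leq r<\ell$, and partition them into the triangles
\[
U_i:=i(\ell+1)+\{x\geq0,\ x+r<\ell\},
\qquad
U_i':=i(\ell+1)+\{x\leq\ell,\ x+r\geq\ell\}.
\]
Put $n:=\lceil\sigma/\theta^2\rceil$ and $\xi:=\sigma/(2n)\leq\theta^2/2$.
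For $0\leq i<n$, displace $U_i$ by $(\sigma-2i\xi,0)$ and $U_i'$ by $(\sigma-(2i+1)\xi,\theta)$.
Displace all earlier triangles by $(\sigma,0)$, and fix all later ones.
A lattice edge between different triangles runs either from $U_i$ to $U_i'$ in direction $1$ or $\omega$, or from $U_i'$ to $U_{i+1}$ in direction $1$ or $\overline{\omega}$.
If its length changes, then its squared length becomes $(1-\xi)^2+\theta^2$ or $(\frac12-\xi)^2+(\frac{\sqrt3}{2}+\theta)^2$, and both are at least $1$.
\end{proof}

A band that slides by $\sigma$ still pushes on the rows that cross it, but only by $\sigma\cos60^\circ=\sigma/2$.
As such, Proposition~\ref{prop.buckle} trades a push of $\sigma$ on $\ell$ rows for a push of about $\sigma/2$ on roughly $\ell/\sigma$ rows.
The trade can be repeated.
After $n$ rounds, the push is about $2^{-n}$ and it is shared by about $2^{1+2+\cdots+n}\approx2^{n^2/2}$ rows.
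We will see that no code does substantially better.

\section{Main definitions and results}

\begin{definition}
Given a convex body $M\subseteq\mathbb{R}^2$, let $s_M(n)$ denote the smallest $s$ for which $sM$ contains a separated set of size $n$.
Equivalently, $1/s_M(n)$ is the minimum distance of an optimal code of size $n$ in $M$.
When $M$ is the equilateral triangle of side $1$, we write $s(n)$.
Following~\cite{GL}, a sequence $n_1<n_2<\cdots$ is \textbf{tight} if $s_M(n_i+1)-s_M(n_i)$ is bounded away from zero.
\end{definition}

In this notation, Oler's theorem reads $s(T(k))=k-1$.
Our main result describes what happens next.

\begin{theorem}
\label{thm.main}
For positive integers $j$ and $k$,
\[
s(T(k)+j)=k-1+2^{-(1+o(1))\sqrt{2\log_2(k/j)}}
\qquad\text{as }k/j\to\infty.
\]
\end{theorem}

The construction behind the upper bound is local, and so it applies in any container.

\begin{theorem}
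\label{thm.general}
For every convex body $M\subseteq\mathbb{R}^2$, there exists $c>0$ such that
\[
s_M(n+1)-s_M(n)\leq e^{-c\sqrt{\log n}}
\]
for all sufficiently large $n$.
\end{theorem}

By Theorem~\ref{thm.main}, this is best possible for the triangle, apart from the value of $c$.

\begin{corollary}
No planar convex body has a tight sequence.
Furthermore, there exists $p_0$ such that the Lubachevsky--Graham--Stillinger code with parameters $p$ and $q$ is not optimal for any odd $p\geq p_0$ and any $q\geq1$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm.general}.
For the second, we have $k/q\geq p$ in \eqref{eq.lgs}, and so Theorem~\ref{thm.main} beats \eqref{eq.barrier} once $p$ is large.
\end{proof}

Throughout, $t_1,t_2,t_3$ denote the unit vectors $1,\omega^2,\omega^4$, and $B(r)$ is the closed disk of radius $r$ about the origin.
We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

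\section{Upper bounds}

\subsection{Inserting points into the lattice}

Given a unit vector $t\in\Lambda$ and an integer $a\geq1$, consider the $120^\circ$ wedge
\[
V(t,a):=\{(a+x\omega+y\overline{\omega})t:x,y\geq0\}.
\]
Every lattice edge that enters this wedge has direction $t$, $\omega t$ or $\overline{\omega}t$.
Consequently, \eqref{eq.monotone} holds for the displacement $u_{\sigma,a}$ that equals $\sigma t_i$ on $V(t_i,a)$ for each $i$ and vanishes elsewhere.

\begin{definition}
A \textbf{$(\sigma,W)$-insertion} of $j$ points is a separated set of the form
\[
F\sqcup\{\lambda+u_{\sigma,a}(\lambda):\lambda\in\Lambda\setminus B(W)\},
\]
where $1\leq a\leq W$, $F\subseteq B(W+1)$ and $|F|=|\Lambda\cap B(W)|+j$.
\end{definition}

\begin{lemma}
\label{lem.step}
Take $0<\theta\leq\sigma/2\leq1/8$.
If there is a $(\sigma,W)$-insertion of $j$ points, then there is a $(\sigma/2+\theta,W')$-insertion of $j$ points with $W'=O(W\sigma/\theta^2)$.
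\end{lemma}

\begin{proof}
Put $\sigma':=\sigma/2+\theta$ and $b:=\lceil4W\rceil$.
We modify the displacement in two ways, both far from $F$.
First, we assign the displacement $-\sigma't_i$ to the wedge $V(-t_i,b)$ for each $i$.
The complement of these wedges consists of three half-infinite bands of $2b-1$ rows, which extend in the directions $t_1,t_2,t_3$.
Beyond distance $4b$ from the origin, the band in direction $t_1=1$ lies in $V(t_1,a)$ and has displacement $(\sigma,0)$.
There we apply Proposition~\ref{prop.buckle} to bring its displacement to $0$.
We treat the other two bands by rotation.

It remains to check the lattice edges that enter a new wedge.
Up to rotation, such an edge leaves the horizontal band through its top or bottom row, at a point whose argument is between $-60^\circ$ and $60^\circ$.
The displacement of this point is $(x,y)\in[0,\sigma]\times\{0,\theta\}$.
An edge leaving the top row has direction $\omega$ or $\omega^2$, and it enters a wedge with displacement $\sigma'\omega$.
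The left-hand side of \eqref{eq.monotone} is then
\[
\sigma'-\tfrac12x-\tfrac{\sqrt3}{2}y
\qquad\text{or}\qquad
\tfrac12\sigma'+\tfrac12x-\tfrac{\sqrt3}{2}y,
\]
and both are nonnegative.
For the bottom row, the sign of $y$ is reversed, which only helps.
Thus the new set is separated, and its rotation by $180^\circ$ is the desired insertion.
\end{proof}

\begin{lemma}
\label{lem.insert}
If $R/j$ is sufficiently large, then there is a $(\sigma,W)$-insertion of $j$ points with $W\leq R$ and
\[
\log_2(1/\sigma)=\sqrt{2\log_2(R/j)}+O(\log\log(R/j)).
\]
\end{lemma}

\begin{proof}
Start by displacing $V(-t_i,1)$ by $-t_i/4$ for each $i$.
The lattice points on the positive real axis do not move, and the rows next to them now have heights $\pm5\sqrt3/8=\pm1.082\ldots$.
Replace the $400j+1$ points in $[3,3+400j]$ by $401j+1$ points with equally spaced horizontal coordinates, whose heights alternate between $0$ and $0.08$.
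Since $(400/401)^2+0.08^2>1$, the result is separated.
Its rotation by $180^\circ$ is a $(1/4,404j)$-insertion.

Next, put $\sigma_n:=(n+2)2^{-n-3}$ and $\theta_n:=2^{-n-4}$, so that $\sigma_0=1/4$ and $\sigma_{n+1}=\sigma_n/2+\theta_n$.
Lemma~\ref{lem.step} produces $(\sigma_n,W_n)$-insertions with $W_{n+1}\lesssim(n+2)2^nW_n$.
Hence
\[
\log_2(W_n/j)\leq\tfrac12n^2+O(n\log n),
\qquad
\log_2(1/\sigma_n)=n+O(\log n).
\]
Take $n=\lfloor\sqrt{2\log_2(R/j)}-C\log\log(R/j)\rfloor$ for a large constant $C$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm.main}]
Select a lattice triangle of side $k-1$ that contains $B(k/5+2)$, and apply Lemma~\ref{lem.insert} with $R=k/5$.
Keep $F$ and the displaced lattice points of the triangle.
These $T(k)+j$ points lie within $\sigma$ of the triangle, and so $s(T(k)+j)\leq k-1+2\sqrt3\sigma$.
\end{proof}

\subsection{General containers}

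To use an insertion in an arbitrary optimal code, we need to find a large patch of that code that is nearly hexagonal.
Given a triangle $D$ with sides of length at least $1$ and circumradius at most $1$, define its \textbf{cost} and \textbf{defect} by
\[
c(D):=\operatorname{area}(D)-\tfrac{\sqrt3}{4},
\qquad
d(D):=\operatorname{perimeter}(D)-3.
\]

\begin{lemma}
\label{lem.triangles}
For such triangles, the following hold:
\begin{itemize}
\item[(a)] $c(D)\geq0$, with equality only for the side lengths $(1,1,1)$ and $(1,1,\sqrt3)$.
\item[(b)] $c(D)\asymp d(D)$ if $d(D)$ is sufficiently small.
\item[(c)] Suppose $D$ is sufficiently close to the shape $(1,1,\sqrt3)$, and it shares its long side with another such triangle $D'$ in a Delaunay triangulation. Then $c(D')\gtrsim1$ and $d(D')\geq1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
By the law of sines, every angle is at least $30^\circ$.
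The largest angle is therefore between $60^\circ$ and $120^\circ$, which gives (a).
For (b), the area has positive derivative in each side length at $(1,1,1)$.
For (c), the two angles opposite the shared side sum to at most $180^\circ$.
Thus $D'$ is far from both shapes in (a), and the claim follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.general}]
Constants in this proof may depend on $M$.
Put $s:=s_M(n)\asymp\sqrt{n}$, and let $X\subseteq sM$ be separated of size $n$.
We may assume that $sM$ contains no larger separated set.
Then every point of $sM$ is at distance less than $1$ from $X$, and averaging over translates of $\Lambda$ gives $\operatorname{area}(sM)\leq\frac{\sqrt3}{2}n$.

A Delaunay triangulation of $X$ has $2n-O(s)$ triangles.
All but $O(s)$ of them have a vertex at distance at least $1$ from the boundary of $sM$, and these have circumradius less than $1$.
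Their costs are nonnegative and sum to $O(s)$.
Put $R:=\lfloor s^{1/5}\rfloor$.
By pigeonhole, some disk of radius $10R$ deep inside $sM$ meets triangles of total cost $O(R^2/s)$.
By Lemma~\ref{lem.triangles}, every triangle that meets the concentric disk of radius $5R$ has defect $O(R^2/s)$.
Lay out these triangles one at a time, starting from the center.
Each step changes directions and lengths by $O(R^2/s)$, and $O(R)$ steps reach any triangle.
After an isometry, it follows that the points of $X$ near $B(2R)$ correspond one-to-one with points of $\Lambda$, with error $O(R^4/s)=O(1/R)$.

Take a $(\sigma,W)$-insertion of one point from Lemma~\ref{lem.insert} with $W\leq R/2$.
For large $n$, the above error is less than $\sigma$.
Let $P$ be the regular lattice hexagon of side $R$ centered at the origin.
Replace the points of $X$ that correspond to $\Lambda\cap P$ by $F$ and the displaced points of $(\Lambda\cap P)\setminus B(W)$.
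Move every other point $x\in X$ to $x+4\sigma\nu(x)$, where $\nu$ is the gradient of the distance to $P$.

Since the distance to $P$ is convex, no two of these outer points move closer together.
Next, for every outer point $x$ and every $\lambda\in\Lambda\cap P$, we have $|x-\lambda|\geq1-\sigma$ and $\ip{\nu(x)}{x-\lambda}\geq\operatorname{dist}(x,P)\geq0.8$.
Thus
\[
|x+4\sigma\nu(x)-\lambda|^2\geq(1-\sigma)^2+6.4\sigma\geq(1+\sigma)^2.
\]
We obtain a separated set of size $n+1$ within $4\sigma$ of $sM$, and so $s_M(n+1)\leq s+O(\sigma)$.
\end{proof}

\section{The lower bound}

Put $m:=k-1$, and write $s:=s(T(k)+j)=m+\tau$.
Oler's inequality (Lemma~\ref{lem.pieces}(a) below) gives $\tau>0$, and Section~4 gives $\tau\to0$ as $k/j\to\infty$.
Let $\Delta$ be the triangle of side $s$ obtained from a lattice triangle of side $m$ by moving each side outward by $\delta:=\tau/(2\sqrt3)$.
Its sides, or \textbf{walls}, run counterclockwise in the directions $t_1,t_2,t_3$, and we denote their inward unit normals by $n_1,n_2,n_3$.

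Let $X\subseteq\Delta$ be a separated set of the largest possible size, so that $|X|\geq T(k)+j$.
We may assume that $X$ contains the corners of $\Delta$.
Indeed, if $x\in X$ is nearest to a corner $z$, then $|x'-z|\geq|x'-x|$ for every $x'\in X$, and so $x$ may be moved to $z$.

The idea is to measure how much area is wasted near points that are more than $\sigma$ away from $\Lambda$.
We will show that this quantity shrinks by a factor of $O(\sigma)$ whenever $\sigma$ slightly more than doubles.
Iterating this estimate, in the manner of De Giorgi's method for elliptic equations, reverses the construction of Section~4.

\subsection{Distributing the wasted area}

We use a version of Folkman and Graham's proof of Oler's inequality~\cite{FG}.
Intersect the Voronoi cells of $X$ with $\Delta$, breaking ties with infinitesimal weights.
The dual complex is a contractible subcomplex of a Delaunay triangulation.
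By the maximality of $X$, its triangles have circumradius less than $1$.
The points whose cells meet a given wall form a \textbf{chain} from corner to corner, and the three chains make up the counterclockwise boundary walk of the complex.
(An edge that lies in no triangle appears twice in this walk.)

Consider an edge $e$ of a chain.
Let $y$ and $y'$ be the distances from its endpoints to the wall, and let $\ell(e)$ be the length of its projection to the wall.
Its \textbf{cost} and \textbf{defect} are
\[
c(e):=\tfrac12(y+y')\ell(e)+\tfrac{\sqrt3}{4}(\ell(e)-1),
\qquad
d(e):=|e|-1+y+y'.
\]
We refer to triangles and chain edges as \textbf{pieces}.
Every piece has defect at most $3$.

\begin{lemma}
\label{lem.pieces}
\
\begin{itemize}
\item[(a)] The costs are nonnegative, and they sum to $\frac{\sqrt3}{4}\big((s+1)(s+2)-2|X|\big)$.
\item[(b)] Fix a sufficiently small $\eta>0$. A piece with $d\leq\eta$ satisfies $c\asymp d$. If there are $N$ pieces with $d>\eta$, then their total cost is $\gtrsim N$, with a constant that depends on $\eta$.
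\end{itemize}
\end{lemma}

\begin{proof}
If the chains have $b$ edges in total, then Euler's formula gives $2|X|-2-b$ triangles.
The area of $\Delta$ is the sum of the areas of these triangles and of the trapezoids between the chain edges and their walls.
Since $\sum_e\ell(e)=3s$, we obtain the sum in (a).

The endpoints of a chain edge lie on a circle of radius less than $1$ centered on the wall.
It follows that the angle $\alpha$ between the edge and the wall is less than $60^\circ$.
Now $\cos\alpha\,(1+\frac{2}{\sqrt3}\sin\alpha)\geq1$ on $[0^\circ,60^\circ]$, with equality only at the endpoints.
Thus $c(e)\geq0$, and $c(e)$ is small only if $e$ is close to a unit segment that either lies on the wall or rises from it at $60^\circ$.
Near the first shape, $c(e)\asymp d(e)$.
Near the second, consider the other chain edge at the upper endpoint $x$ of $e$.
Since $x$ lies on an empty semicircle centered on the wall, the angle below $x$ between the two edges is at least $90^\circ$.
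The other edge is therefore far from both shapes, so it has cost $\gtrsim1$ and defect at least $1/2$.

Similarly, the long side of a triangle close to $(1,1,\sqrt3)$ is either covered by Lemma~\ref{lem.triangles}(c) or is a chain edge of cost $\gtrsim1$ and defect at least $1/2$.
Overall, every piece with $d>\eta$ is equal or adjacent to a piece with $d>\eta$ and $c\gtrsim1$.
Each piece has $O(1)$ neighbors, and (b) follows.
\end{proof}

\subsection{A test function}

Fix $\eps\in(0,1/10)$.
From now on, constants may depend on $\eps$.
We consider scales $\sigma$ with
\begin{equation}
\label{eq.range}
C_0\tau\leq\sigma\leq1/C_0,
\end{equation}
where the constant $C_0$ is chosen last and is sufficiently large.
For $u\in\mathbb{R}^2$, put $u_i:=\ip{u}{t_i}$, so that $u_1+u_2+u_3=0$.
Define the hexagonal norm $\|u\|:=\max_i|u_i|$, and put $\|u\|_\Lambda:=\min_{\lambda\in\Lambda}\|u-\lambda\|$.
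We say $u$ is \textbf{far} if $\|u\|_\Lambda\geq(2+6\eps)\sigma$.

\begin{lemma}
\label{lem.test}
There is a $\Lambda$-periodic $C^2$ function $H$ for which $G:=I+\nabla^2H$ satisfies the following:
\begin{itemize}
\item[(i)] $\nabla H=O(\sigma)$ everywhere, and $\nabla H(u)=-u$ if $\|u\|\leq\sigma$.
\item[(ii)] $G=\sum_ig_it_it_i^\top+O(\sigma)$ with $0\leq g_i\lesssim1$, and $g_1,g_2,g_3\gtrsim1$ at far points.
\item[(iii)] $G=I+O(\sigma)$ outside a set that meets every unit disk in area $O(\sigma)$.
\item[(iv)] $\ip{\nabla H}{n_i}\geq\delta$ on the $i$th wall.
\end{itemize}
\end{lemma}

The building blocks below are averages of piecewise linear functions whose creases form the simplest of Knutson and Tao's honeycombs~\cite{KT}.

\begin{proof}
Given an interval $J$, let $r$ and $r'$ be independent random variables with the symmetric triangular density $f_J$ on $J$.
For $\{a,b,c\}=\{1,2,3\}$, put
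\[
Y_{ab}^J(u):=\mathbb{E}\max\{0,\ u_a-r,\ -u_b-r'\}.
\]
Its gradient is $P_1t_a-P_2t_b$, where $P_1$ and $P_2$ are the probabilities that $u_a-r$ and $-u_b-r'$, respectively, attain the maximum.
Since $t_a+t_b=-t_c$, differentiating once more shows that its Hessian is a nonnegative combination of $t_at_a^\top$, $t_bt_b^\top$ and $t_ct_c^\top$.
The coefficients are continuous and $O(1/|J|)$, they vanish when $\min_i|u_i|>\max J$, and the last one equals
\begin{equation}
\label{eq.crease}
\int_{-\infty}^{u_a}f_J(x)f_J(x+u_c)\,dx.
\end{equation}
Put $\rho:=(1+2\eps)\sigma$, $J:=[\rho,4\rho]$ and $J':=[\sigma,(1+\eps)\sigma]$, let $r''$ be uniform on $[\rho,\rho+\eps\sigma]$, and define
\[
\Phi(u):=\frac13\sum_{i}\mathbb{E}(|u_i|-r'')_+^2+\sigma\sum_{a\neq b}Y_{ab}^J(u)+\sigma\big(Y_{12}^{J'}+Y_{23}^{J'}+Y_{31}^{J'}\big)(u).
\]
Then $\Phi(u)=0$ for $\|u\|\leq\sigma$.
Since $\frac13\sum_iu_i^2=\frac12|u|^2$, both $\Phi-\frac12|u|^2$ and its gradient are $O(\sigma)$ on $B(1)$.
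The Hessian of $\Phi$ is a bounded nonnegative combination of the $t_it_i^\top$, and it equals $I$ when $\min_i|u_i|>4\rho$.

Suppose $\|u\|\geq(2+6\eps)\sigma$, and select $c\in\{1,2,3\}$.
If $|u_c|\geq\rho+\eps\sigma$, then the first sum contributes $2/3$ to the coefficient of $t_ct_c^\top$.
Otherwise, the other two indices can be named so that $u_a\geq\rho+\eps\sigma$ and $-u_b\geq\rho+\eps\sigma$, and then \eqref{eq.crease} is $\gtrsim1/\sigma$.
Either way, the coefficient is $\gtrsim1$.

Next, consider the line $\ip{u}{n_1}=-\delta$, on which $u_3-u_2=\sqrt3\delta<\eps\sigma$.
Among the vectors $\pm t_i$, only $-t_2$ and $t_3$ have a negative inner product with $n_1$.
If either of them contributed to the gradient of the last term of $\Phi$, then we would have $u_3-u_2\geq(1-\eps)\sigma$.
This term therefore has nonnegative derivative in the direction $n_1$.
If $|u_2|,|u_3|\leq\rho$, then the gradient of the first two terms is parallel to $t_1$.
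Otherwise, $\max\{u_2,-u_3\}>(1+\eps)\sigma$, and so $\sigma Y_{23}^{J'}$ contributes $\frac{\sqrt3}{2}\sigma$.
The first two terms contribute only $O(\delta)$, since they are symmetric about the line $\ip{u}{n_1}=0$ and have bounded Hessian.
Overall, $\ip{\nabla\Phi}{n_1}\geq0$ on our line, and $\ip{\nabla\Phi}{n_1}\gtrsim\sigma$ when $|u|\geq1/8$.

Finally, consider the $\Lambda$-periodic function $S(u):=\sum_i\sin(\frac{4\pi}{\sqrt3}\ip{u}{n_i})$.
On the line $\ip{u}{n_1}=0$, its derivative in the direction $n_1$ is $\frac{4\pi}{\sqrt3}(1-\cos2\pi u_1)$, which is positive away from $\Lambda$.
Let $\chi$ be a smooth radial cutoff that equals $1$ on $B(1/8)$ and vanishes outside $B(1/4)$.
Define
\[
H:=\chi\cdot(\Phi-\tfrac12|u|^2)+(1-\chi)\sigma S
\]
on the Voronoi cell of $0$ in $\Lambda$, and extend periodically.
Then $G=\chi\nabla^2\Phi+(1-\chi)I+O(\sigma)$, which gives (i)--(iii).
Modulo $\Lambda$, the first wall lies on the line $\ip{u}{n_1}=-\delta$.
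Where $\chi=1$, we have $\ip{\nabla H}{n_1}=\ip{\nabla\Phi}{n_1}+\delta\geq\delta$.
Elsewhere, $\ip{\nabla\chi}{n_1}=O(\delta)$, and so $\ip{\nabla H}{n_1}\gtrsim\sigma$.
This gives (iv) for the first wall, and the others follow by rotation.
\end{proof}

\subsection{Redistributing the wasted area}

We use $H$ to move cost between neighboring pieces.
Draw $\varphi$ uniformly from $[20^\circ,40^\circ]$.
Given an oriented edge $e=x'-x$ of the complex, write its direction as $60^\circ i+\alpha$ with $i\in\mathbb{Z}$ and $0^\circ\leq\alpha<60^\circ$.
Round $e$ to $\hat{e}:=\omega^i$ if $\alpha\leq\varphi$, and to $\hat{e}:=\omega^{i+1}$ otherwise.
Define the \textbf{flux}
\[
\operatorname{fl}(e):=\int_0^1\det\Big(\nabla H\big(x+r(e-\hat{e})\big),\ \tfrac12(e+\hat{e})\Big)\,dr.
\]
Then $\operatorname{fl}(e)=O(\sigma)$, and since $H$ is periodic, reversing $e$ negates its flux.
The \textbf{adjusted cost} of a triangle $D$ is
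\[
\tilde{c}(D):=c(D)+\sum_{e}\operatorname{fl}(e),
\]
where the sum is over the counterclockwise edges of $D$.

For chain edges, we need one more term.
Describe a point by its distance $y$ from the wall and its coordinate $\xi$ along the wall, measured from a lattice point at distance $\delta$ from the wall.
Let $f$ be the continuous $1$-periodic function that equals $\xi$ on $[-\sigma,\sigma]$ and is affine on $[\sigma,1-\sigma]$, and put
\[
Q:=f(\xi)\big(\tfrac{\sqrt3}{4}+\tfrac12\min\{y-\delta,2\sigma\}\big)=O(\sigma).
\]
The adjusted cost of a chain edge $e$ from $x$ to $x'$ is
\[
\tilde{c}(e):=c(e)-\operatorname{fl}(e)-\delta\ell(e)-\big(Q(x')-Q(x)\big).
\]
When we sum over all pieces, the fluxes cancel, $Q$ telescopes along each chain, and $\sum_e\delta\ell(e)=\frac{\sqrt3}{2}\tau s$.
Also, $(s+1)(s+2)-2|X|\leq2\tau s+3\tau-2j$.
Lemma~\ref{lem.pieces}(a) then gives
\begin{equation}
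\label{eq.total}
\sum\tilde{c}\leq-\tfrac{\sqrt3}{2}j+O(\sigma)\leq-\tfrac12j.
\end{equation}

Fix a sufficiently small constant $\eta>0$, and put $\beta:=2+8\eps$.
We say a piece is \textbf{$\sigma$-close} if it has $d\leq\eta$ and each of its vertices $x$ satisfies $\|x\|_\Lambda\leq\sigma$.

\begin{lemma}
\label{lem.local}
Every piece with defect $d\leq\eta$ satisfies the following:
\begin{itemize}
\item[(a)] If it is $\sigma$-close, then $\tilde{c}=0$.
\item[(b)] In any case, $\mathbb{E}\tilde{c}\geq-O(\sigma d)$.
\item[(c)] If it is not $\beta\sigma$-close, then $\mathbb{E}\tilde{c}\gtrsim d$.
\end{itemize}
\end{lemma}

\begin{proof}
We will twice use the following observation.
Let $u$ be an affine map on a triangle or segment whose image has small diameter, and suppose $\|u\|_\Lambda>\beta\sigma$ at some vertex.
Then
\begin{equation}
\label{eq.portion}
\|u\|_\Lambda\geq(2+7\eps)\sigma\quad\text{on a proportion $\gtrsim1$ of the domain.}
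\end{equation}
Indeed, at most one lattice point $\lambda$ is relevant, and it suffices to shrink the domain by a factor of $\eps/(2\beta)$ toward a vertex that maximizes $\|u-\lambda\|$.

\textbf{Case I:} The piece is a triangle $D$.
Its angles are $60^\circ+O(d)$.
Except with probability $O(d)$, its rounded edges therefore form a lattice triangle $\hat{D}$.
In the exceptional event, $\tilde{c}\geq-O(\sigma)$, which contributes at least $-O(\sigma d)$ to the expectation.
We may thus assume that $\hat{D}$ exists.

Following the averaging technique from rigidity theory (see~\cite{CW}), let $Z$ be the triangle whose vertices are the midpoints of corresponding vertices of $D$ and $\hat{D}$.
Since $D$ is close to a rotation of $\hat{D}$ by at most $40^\circ$, the triangle $Z$ is nearly equilateral with sides $\asymp1$.
Let $u$ be the affine map on $Z$ for which $z+u(z)/2$ parameterizes $D$ and $z-u(z)/2$ parameterizes $\hat{D}$.
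At the vertices of $Z$, it agrees with the vertices of $D$ modulo $\Lambda$.
Let $A$ denote its linear part, and let $E$ be the symmetric part of $A$.
For each edge $e$ of $D$,
\begin{equation}
\label{eq.strain}
|e|^2-1=2\ip{Ev}{v},
\qquad v:=\tfrac12(e+\hat{e}),
\end{equation}
and so $E=O(d)$.
Since $\det(I+A/2)-\det(I-A/2)=\operatorname{tr}A$, we have $c(D)=\int_Z\operatorname{tr}E\,dz$.
The fluxes sum to the flux of $\nabla H(u(z))$ out of $Z$, and so the divergence theorem gives
\[
\tilde{c}(D)=\int_Z\operatorname{tr}\big(G(u(z))E\big)\,dz.
\]

If $D$ is $\sigma$-close, then for every $\varphi$, we may take $\hat{D}$ to be the nearby lattice triangle.
Then $\|u\|\leq\sigma$ throughout $Z$, and so $G=0$ there by Lemma~\ref{lem.test}(i).
This proves (a).

For (b) and (c), fix a small constant $\kappa>0$, and take $\eta$ to be much smaller than $\kappa$.
First suppose the operator norm of $A$ satisfies $|A|\geq\kappa$.
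Then $A$ is nearly skew-symmetric, and so $|\det A|\gtrsim1$.
By Lemma~\ref{lem.test}(iii), $G(u(z))=I+O(\sigma)$ outside a subset of $Z$ of area $O(\sigma)$.
Hence $\tilde{c}(D)=c(D)+O(\sigma d)\gtrsim d$.

Now suppose $|A|<\kappa$.
Label the edges of $D$ so that $\hat{e}_i=\pm t_i$.
Then \eqref{eq.strain} gives $\ip{Et_i}{t_i}\geq|e_i|-1-O(|A|d)$, and so Lemma~\ref{lem.test}(ii) implies
\[
\operatorname{tr}(GE)\geq\sum_ig_i(|e_i|-1)-O\big((|A|+\sigma)d\big).
\]
Where $u(z)$ is far, the right-hand side is $\gtrsim d$, since $\kappa$ is small.
The rest of $Z$ has area $O(\min\{1,\sigma/|A|\})$, so it contributes at least $-O(\sigma d)$.
This proves (b), and (c) follows from \eqref{eq.portion}.

\textbf{Case II:} The piece is a chain edge $e$ from $x$ to $x'$.
We work in the coordinates $(\xi,y)$, in which $\hat{e}=(1,0)$ for every $\varphi$.
Write $e-\hat{e}=(v,w)$, so that $v,w=O(d)$ and $v\geq-w^2$.
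For $r\in[0,1]$, put
\[
u(r):=x+r(v,w)=(\xi(r),y(r)),
\]
and let bars denote averages over $r$.

Suppose $e$ is $\sigma$-close.
After an integer shift of $\xi$, Lemma~\ref{lem.test}(i) gives $\nabla H=-(\xi,y-\delta)$ along $u(r)$.
Then
\[
c(e)-\operatorname{fl}(e)-\delta\ell(e)
=\tfrac{\sqrt3}{4}v+\tfrac12\big((\bar{y}-\delta)v+\bar{\xi}w\big)
=Q(x')-Q(x),
\]
which proves (a).
In general, $\nabla H=O(\sigma)$ and $\delta=O(\sigma)$ give
\[
\tilde{c}(e)=\int_0^1\big(y(r)-\delta+\partial_yH(u(r))\big)\,dr+\tfrac{\sqrt3}{4}v\int_0^1\big(1-f'(\xi(r))\big)\,dr+\bar{y}v+O(\sigma d).
\]
By Lemma~\ref{lem.test}(iv), the first integrand is at least $\int_0^{y(r)}G_{yy}(\xi(r),h)\,dh$.
By Lemma~\ref{lem.test}(ii), we have $G_{yy}\geq-O(\sigma)$ everywhere and $G_{yy}\gtrsim1$ at far points.
Let $a$ be the area of the set of $(r,h)$ for which $0\leq h\leq y(r)$ and $(\xi(r),h)$ is far, and let $b$ be the measure of the set of $r$ for which $\operatorname{dist}(\xi(r),\mathbb{Z})>\sigma$.
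Then for some constant $c_1>0$,
\begin{equation}
\label{eq.edge}
\tilde{c}(e)\geq c_1(a+bv_+)-O(w^2)-O(\sigma d).
\end{equation}
Put $Y:=\max_ry(r)$.
Notice that $|w|\leq Y$ and $d\lesssim Y+v_+$, and that $b\geq1/2$ if $v\geq4\sigma$.

Suppose $Y\geq20\sigma$.
Points with $4\sigma\leq h\leq\eta$ are far, and so $a\gtrsim Y$.
This absorbs the term $O(w^2)$, since $Y\leq\eta$.
Furthermore, either $v_+\leq Y$ or $b\geq1/2$.
Hence $\tilde{c}(e)\gtrsim d$.

Suppose $Y<20\sigma$.
Then $w^2=O(\sigma d)$, and \eqref{eq.edge} gives (b).
For (c), consider the values of $r$ provided by \eqref{eq.portion}.
For each of them, $(\xi(r),h)$ is far whenever $(1-\eps/20)y(r)\leq h\leq y(r)$.
Since $y(r)$ is affine and nonnegative, it follows that $a\gtrsim Y$.
It remains to account for $v_+$.
If $Y\geq\sigma$, then either $v_+\leq4Y$ or $b\geq1/2$.
If $Y<\sigma$, then these same values of $r$ satisfy $\operatorname{dist}(\xi(r),\mathbb{Z})>\sigma$, and so $b\gtrsim1$.
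In all cases, \eqref{eq.edge} gives $\tilde{c}(e)\gtrsim d$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm.main}]
Let $K(\sigma)$ denote the total defect of the pieces that are not $\sigma$-close.
By Lemma~\ref{lem.pieces}, $K(\sigma)\lesssim\sum c\lesssim k$.
Every piece satisfies $\tilde{c}=c+O(\sigma)$, and so Lemma~\ref{lem.pieces}(b) shows that the pieces with $d>\eta$ have total adjusted cost at least a constant times their total defect.
For the other pieces, we apply Lemma~\ref{lem.local}.
Taking expectations in \eqref{eq.total} then gives a constant $C$ such that
\begin{equation}
\label{eq.recursion}
K(\beta\sigma)+j\leq C\sigma K(\sigma)
\end{equation}
for every $\sigma$ in the range \eqref{eq.range}.

Put $\sigma_i:=C_0\tau\beta^i$, and let $n$ be the largest integer with $\sigma_n\leq1/C_0$.
Then $n=\log_\beta(1/\tau)+O(1)$ and $\sigma_i\leq\beta^{-(n-i)}$.
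Applying \eqref{eq.recursion} at $\sigma_n,\ldots,\sigma_0$ gives
\[
j\leq K(\sigma_0)\prod_{i=0}^nC\sigma_i\lesssim k\,C^{n+1}\beta^{-n(n+1)/2}.
\]
Writing $L:=\log_2(1/\tau)$, we conclude that
\[
\log_2(k/j)\geq\frac{L^2}{2\log_2(2+8\eps)}-O(L).
\]
Since $L\to\infty$ and $\eps$ was arbitrary, $L\leq(1+o(1))\sqrt{2\log_2(k/j)}$, as desired.
\end{proof}

\section{Discussion}

Our lower bound shows that the many scales in our construction are unavoidable.
For small $\sigma$ in the range \eqref{eq.range}, the inequality \eqref{eq.recursion} forces $K(\beta\sigma)<K(\sigma)$, and so some $x\in X$ satisfies $\sigma<\|x\|_\Lambda\leq\beta\sigma$.
Thus, just beyond a triangular number, $X$ deviates from the lattice on about $\sqrt{2\log_2(k/j)}$ different scales.
In the spirit of~\cite{KMPW}, is the optimal code of size $T(k)+1$ unique for infinitely many $k$?
Must it have any symmetry?

Theorem~\ref{thm.main} does not address sizes that lie well between consecutive triangular numbers.
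In particular, we do not know whether the fully symmetric codes of size $4T(q)$, which correspond to $p=1$ in \eqref{eq.lgs}, are optimal.
Theorem~\ref{thm.general} shows only that these sizes are not tight.
More generally, does $s(T(k)+\lfloor\alpha k\rfloor)-(k-1)$ converge for each $\alpha\in(0,1)$, and if so, to what?

We made no attempt to find small counterexamples.
What is the smallest $p$ for which a Lubachevsky--Graham--Stillinger code can be improved?
Finally, buckling makes sense in any dimension.
Is there an analogue of Theorem~\ref{thm.main} for the lattice codes in $\mathbb{R}^8/E_8$ and $\mathbb{R}^{24}/\Lambda_{24}$ studied in~\cite{KMPW}?

\end{document}
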